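# A direct proof of global stabilization and controllability for coupled KdV systems on the circle

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the theorem of Capistrano-Filho and Gomes on global stabilization and global exact controllability of coupled Korteweg–de Vries systems. The large-data step is reduced to a scalar ODE estimate for the Fourier coefficients of an exponentially weighted solution. No propagation theorem, unique continuation theorem or contradiction argument is needed. The proof also removes the smallness assumption on the drift coefficients and gives an explicit $L^2$ decay rate.

## 1. Introduction

### The theorem

Let $\mathbb T=\mathbb R/2\pi\mathbb Z$. We consider real pairs $U=(u,v)$ solving

$$U_t+\Lambda U_{xxx}+\partial_x\Phi(U)=F,\qquad \Phi(U)=MU+N(U,U).\tag{1}$$

Here $N$ is symmetric and bilinear, all coefficients are real, and

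$$\Lambda=\begin{pmatrix}1&0\\0&\alpha\end{pmatrix},\qquad M=\begin{pmatrix}\mu&\eta\\ \eta&\zeta\end{pmatrix},\qquad N(U,U)=\begin{pmatrix}q_1u^2+q_2uv+\frac12q_3v^2\\ q_4v^2+q_3uv+\frac12q_2u^2\end{pmatrix}.$$

Note that $\Phi=\nabla P$ for a polynomial $P$.

Let $\mathcal H^s$ be the space of real pairs in $H^s(\mathbb T)^2$ with mean zero. We write $\|\cdot\|_s$ for the $H^s$ norm, $\|\cdot\|$ for the $L^2$ norm, and $\langle x\rangle=1+|x|$. Fix a smooth $g\ge0$ with $\int_{\mathbb T}g=1$ and set, componentwise,

$$Gf=g\Big(f-\int_{\mathbb T}gf\Big).$$

The operator $G$ is self-adjoint on $L^2$ and bounded on every $H^s$, and $Gf$ has mean zero. Constants $C,c>0$ depend only on $g$ and the coefficients, unless further dependence is indicated.

Our hypothesis is:

**(H)** Either $\alpha<0$, or $\alpha\ne0$ and the system is decoupled ($\eta=q_2=q_3=0$).

**Theorem 1.** *Assume (H) and let $s\ge0$.*

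**(a) Global stabilization.** *For each $U_0\in\mathcal H^s$, equation (1) with the feedback $F=-GG^*U=-G^2U$ has a unique solution $U\in C([0,\infty);\mathcal H^s)$ with $U(0)=U_0$. It satisfies*

$$\|U(t)\|_s\le a_s(\|U_0\|)\,e^{-\kappa t}\,\|U_0\|_s\qquad(t\ge0),$$

*where $\kappa>0$ is independent of $s$ and $U_0$, and $a_s$ is continuous and nondecreasing.*

**(b) Global exact controllability.** *For each $R>0$ there is $T>0$ with the following property. If $U_0,U_1\in\mathcal H^s$ have norm at most $R$, there is $f\in L^2(0,T;\mathcal H^s)$ such that (1) with $F=Gf$ has a solution $U\in C([0,T];\mathcal H^s)$ with $U(0)=U_0$ and $U(T)=U_1$.*

**(c) Linear controllability.** *If $N=0$, then (b) holds for every $T>0$.*

Uniqueness is meant in the usual Bourgain class, recalled in Section 3. The value $\alpha=0$ cannot be allowed in general, since the second equation may then reduce to $v_t=Gf_2$, which freezes $v$ where $g=0$.

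### Previous results

For the scalar KdV equation, Russell and Zhang [RZ] proved local controllability and stabilization. Laurent, Rosier and Zhang [LRZ] proved the global statements. They establish observability by contradiction, using propagation of compactness and of regularity in Bourgain spaces, followed by unique continuation.

Capistrano-Filho and Gomes [CG, Theorems 1.3–1.5] adapted this scheme to (1). They obtained Theorem 1 for $\alpha<0$ with $|\mu|+|\zeta|$ small, and noted the decoupled case. They also use bilinear estimates from Oh [O] and Yang and Zhang [YZ], Ingham's theorem with a moment problem, and nonlinear interpolation. They list the removal of the smallness assumption as an open problem.

The closed loop in [CG] is written with a family of feedbacks $K_\lambda$, where $K_0=GG^*$. As in [LRZ], the global theorem is proved there for $K_0$, which is the feedback in (a). Decay for $\lambda>0$ is the subject of a separate small-data result, which we do not treat.

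Propagation and unique continuation remain the tools for KdV observability in the recent work [CXZZ]. We know of no earlier proof of (a) that avoids them, even for one equation.

### What is new

We replace that scheme by the following inequality, which holds for distributional solutions of any size.

**Theorem 2.** *Let $\alpha\neq0$, $T>0$ and $F\in L^2(0,T;\mathcal H^0)$. Suppose that $U\in C([0,T];\mathcal H^0)$ solves (1) in the sense of distributions and that $\sup_t\|U(t)\|\le R$. Then*

$$\int_0^T\|U\|^2dt\le e^{C(1+R)}\Big(\int_0^T\big(\|GU\|^2+\|F\|^2\big)dt+\|U(0)\|_{-1}^2+\|U(T)\|_{-1}^2\Big),\tag{2}$$

*with $C$ independent of $T$, $R$, $U$ and $F$.*

Its proof uses only Fourier series and the Cauchy–Schwarz inequality. Since the constant does not depend on $T$, exponential decay in $L^2$ follows at once. This is done in Section 2, which contains the whole large-data decay argument. Section 3 proves the Cauchy theory, and Sections 4 and 5 finish with short perturbation arguments. No lemma of [CG] or [LRZ] is used.

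Several ideas are borrowed. Kato [K] observed that an exponential weight makes the Airy equation parabolic. Avoiding the zeros of a conjugated symbol by a half-integer shift is the device of Hähner [H] for the Laplacian. Lemma 3 is an estimate of Carleman type; for the usual KdV estimates with time-dependent weights, see [R]. Section 3 follows Bourgain's method [B], with the resonance computation of [O, YZ]. Section 5 uses the classical controllability Gramian and a kernel argument in the style of [BLR].

## 2. Observability and decay in $L^2$

Conjugation by $e^{\gamma x}$ turns $\partial_x$ into $D=\partial_x-\gamma$. The symbol of $D^3$ has real part $3\gamma(k^2-\gamma^2/3)$. We choose $\gamma$ so that its zeros lie halfway between integers.

**Lemma 3.** *Let $a\in\mathbb R\setminus\{0\}$ and $\gamma=\sqrt3\,m$, where $m\in\{\frac12,\frac32,\dots\}$. Suppose that $w\in C([0,T];L^2(\mathbb T))$ solves*

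$$w_t+aD^3w=Df+r,\qquad f\in L^2(0,T;L^1),\quad r\in L^2(0,T;H^{-2}).$$

*Then, with $C$ depending only on $a$,*

$$\int_0^T\|w\|^2\le\frac{C}{\gamma^2}\int_0^T\|f\|_{L^1}^2+C\Big(\int_0^T\|r\|_{-2}^2+\|w(0)\|_{-1}^2+\|w(T)\|_{-1}^2\Big).$$

*Proof.* The Fourier coefficients satisfy

$$w_k'+p_kw_k=h_k,\qquad p_k=a(ik-\gamma)^3,\qquad h_k=(ik-\gamma)f_k+r_k.$$

Put $\delta_k=\big||k|-m\big|\ge\frac12$ and

$$d_k=|\operatorname{Re}p_k|=3|a|\gamma\,\delta_k\,(|k|+m).$$

Multiply the ODE by $\overline{w_k}$, take real parts and integrate:

$$\operatorname{Re}p_k\int_0^T|w_k|^2=\operatorname{Re}\int_0^Th_k\overline{w_k}+\tfrac12|w_k(0)|^2-\tfrac12|w_k(T)|^2.$$

Take absolute values and use $2|h_kw_k|\le d_k|w_k|^2+d_k^{-1}|h_k|^2$. This gives

$$\int_0^T|w_k|^2\le\frac1{d_k^2}\int_0^T|h_k|^2+\frac{|w_k(0)|^2+|w_k(T)|^2}{d_k}.$$

Now sum over $k\in\mathbb Z$. Since $4m\delta_k\ge m+\delta_k\ge\max(1,|k|)$, we have $d_k\ge c\langle k\rangle^2$. This handles $r$ and the endpoint terms. For $f$, use $|f_k|\le\|f\|_{L^1}$ and

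$$\sum_k\frac{|ik-\gamma|^2}{d_k^2}\le\frac1{3a^2\gamma^2}\sum_k\frac1{\delta_k^2}\le\frac C{\gamma^2}.\qquad\blacksquare$$

**Proof of Theorem 2.** After a translation, $g>0$ on an arc $I=[-\ell,\ell]$ with $0<\ell<\pi$.

*Step 1: subtract a local average.* Choose a smooth $\rho$ supported in $I$ with $\int\rho=1$, and put

$$b(t)=\int\rho\,U\,dx,\qquad Y=U-b.$$

On $I$ we have $Y=g^{-1}GU-\int_I\rho\,g^{-1}GU$. Also, $U$ is orthogonal to constants. Hence

$$\|Y\|_{L^2(I)}\le C\|GU\|,\qquad \|U\|\le\|Y\|,\qquad |b|\le C\|U\|_{-1}.\tag{3}$$

Write $\Phi(U)-\Phi(b)=QY$, where the matrix $Q=M+N(U+b,\cdot)$ satisfies $\|Q(t)\|_{L^2}\le C(1+R)$. Then

$$Y_t+\Lambda Y_{xxx}+(QY)_x=F-b'.$$

Testing against $\rho$ gives $b'=\int(\rho F+\rho'''\Lambda Y+\rho'QY)\,dx$. Therefore

$$|b'|\le C\|F\|+C(1+R)\|GU\|.\tag{4}$$

*Step 2: insert the weight.* Take $\chi\in C_c^\infty(0,2\pi)$ equal to $1$ on $[\ell,2\pi-\ell]$, and take $\gamma$ as in Lemma 3. The function $W=e^{\gamma x}\chi Y$ vanishes near $x=0$ and $x=2\pi$, so we may regard it as a function on $\mathbb T$. It solves

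$$W_t+\Lambda D^3W=-D(QW)+r,$$

$$r=e^{\gamma x}\Big(\chi(F-b')+\chi'QY+\Lambda\big(3\chi'Y_{xx}+3\chi''Y_x+\chi'''Y\big)\Big).$$

All derivatives of $\chi$ are supported in $I$. Pair $r$ with an $H^2$ function and move the derivatives off $Y$. By (3), (4) and $(1+\gamma)^2e^{2\pi\gamma}\le Ce^{7\gamma}$,

$$\|r\|_{-2}\le Ce^{7\gamma}\big(\|F\|+(1+R)\|GU\|\big).$$

Similarly, $\|W\|_{-1}\le Ce^{7\gamma}\|U\|_{-1}$.

*Step 3: absorb.* By Cauchy–Schwarz, $\|QW\|_{L^1}\le C(1+R)\|W\|$. Let $\mathcal O$ be the expression in large parentheses in (2). Lemma 3, applied to each component, gives

$$\int_0^T\|W\|^2\le\frac{C_1(1+R)^2}{\gamma^2}\int_0^T\|W\|^2+C(1+R)^2e^{14\gamma}\,\mathcal O.$$

Choose the least admissible $\gamma$ with $\gamma^2\ge2C_1(1+R)^2$. Then $\int_0^T\|W\|^2\le e^{C(1+R)}\mathcal O$. Since $e^{\gamma x}\chi\ge1$ outside $I$, (3) gives $\|U\|\le\|W\|+C\|GU\|$. This proves (2). ∎

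**Corollary 4.** *Let $\alpha\ne0$. Suppose that $U\in C([0,\infty);\mathcal H^0)$ solves (1) with $F=-G^2U$ and satisfies the energy identity*

$$\|U(t)\|^2+2\int_0^t\|GU\|^2=\|U(0)\|^2.\tag{5}$$

*If $\|U(0)\|\le R$, then*

$$\|U(t)\|\le2^{\,1-t/(4K)}\|U(0)\|,\qquad K=e^{C(1+R)}.$$

*Proof.* The norm is nonincreasing, and $\|F\|\le C\|GU\|$. So (2) and (5) give, for every $T>0$,

$$T\|U(T)\|^2\le\int_0^T\|U\|^2\le K\|U(0)\|^2.$$

Thus $\|U(4K)\|\le\frac12\|U(0)\|$. Iterate. ∎

## 3. The Cauchy problem

From now on we assume (H). The method of this section is standard. We give the proofs so that the paper is self-contained and covers all $\mu,\zeta$.

For $\epsilon\in\{0,1\}$, let $S_\epsilon(t)$ be the group generated by

$$A_\epsilon=-\Lambda\partial_x^3-M\partial_x-\epsilon G^2.$$

The group $S_0(t)$ is the Fourier multiplier $e^{it(k^3\Lambda-kM)}$, which is unitary on every $\mathcal H^r$. On each of these spaces $A_1$ is a bounded perturbation of $A_0$. Put

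$$J_\epsilon F(t)=\int_0^tS_\epsilon(t-t')F(t')\,dt',\qquad B_\epsilon(U,V)=-J_\epsilon\partial_xN(U,V).$$

For $U,V\in C([0,T];\mathcal H^0)$, the integral defining $B_\epsilon$ converges in $\mathcal H^{-2}$.

**The spaces.** For a function $h(t)$ with Fourier transform $\hat h(\sigma)$, define

$$\|h\|_{\mathcal A}=\|\langle\sigma\rangle^{1/2}\hat h\|_{L^2}+\|\hat h\|_{L^1},\qquad \|h\|_{\mathcal B}=\|\langle\sigma\rangle^{-1/2}\hat h\|_{L^2}+\|\langle\sigma\rangle^{-1}\hat h\|_{L^1}.$$

Let $\phi_j(k)=\alpha_jk^3-\mu_jk$, where $(\alpha_1,\mu_1)=(1,\mu)$ and $(\alpha_2,\mu_2)=(\alpha,\zeta)$. For

$$u=\sum_{k\ne0}h_k(t)\,e^{i(kx+\phi_j(k)t)},$$

consider the norm $\big(\sum_k\langle k\rangle^{2s}\|h_k\|_E^2\big)^{1/2}$. The choices $E=\mathcal A$, $\mathcal B$ and $H^b(\mathbb R)$ define the spaces $Z_j^s$, $\mathcal N_j^s$ and $X_j^{s,b}$, respectively. For pairs, we measure the $j$-th component with $\phi_j$ and drop the index.

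Let $Z_T^s$ consist of the restrictions to $[0,T]$ of real pairs in $Z^s$. We denote its quotient norm by $|\cdot|_s$.

**Proposition 5.** *For $s\ge0$ there are $C_s$ and $T_s\in(0,1]$ such that the following holds for $T\le T_s$ and $\epsilon\in\{0,1\}$. The space $Z_T^s$ embeds in $C([0,T];\mathcal H^s)$ with norm at most $C_s$, and*

$$|S_\epsilon(\cdot)U_0|_s\le C_s\|U_0\|_s,\qquad |J_\epsilon F|_s\le C_s\|F\|_{L^2(0,T;\mathcal H^s)},$$

$$|B_\epsilon(U,V)|_s\le C_sT^{1/10}\big(|U|_s|V|_0+|U|_0|V|_s\big).\tag{6}$$

*Proof.* We first treat the diagonal group $S_*(t)$, with symbols $e^{it\phi_j(k)}$, and its Duhamel operator $J_*$.

*Step 1: estimates in time.* The space $\mathcal A$ embeds in $C_b(\mathbb R)$, which gives the stated embedding. By Young's inequality, $\mathcal A$ is an algebra. Fix a real $\psi\in C_c^\infty(\mathbb R)$ equal to $1$ on $[0,1]$. For $h\in L^2$,

$$\Big\|\psi(t)\int_0^th\Big\|_{\mathcal A}\le C\|h\|_{\mathcal B}\le C\|h\|_{H^{-2/5}}.\tag{7}$$

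The second inequality is Cauchy–Schwarz. For the first, split $\hat h$ at $|\sigma|=1$. For $|\sigma|\le1$, the functions $\psi(t)(e^{it\sigma}-1)/(i\sigma)$ are uniformly bounded in $\mathcal A$. The remaining part equals $\psi(t)(H(t)-H(0))$, where $\hat H=1_{|\sigma|>1}\hat h/(i\sigma)$, and $\|H\|_{\mathcal A}\le C\|h\|_{\mathcal B}$.

It follows that $|S_*(\cdot)U_0|_s\le C\|U_0\|_s$ and

$$|J_*F|_s\le C\|F\|_{\mathcal N^s}\le C\|F\|_{X^{s,-2/5}}\le C\|F\|_{L^2H^s}.\tag{8}$$

For $T\le1$, the functions $\psi_T=\psi(\cdot/T)$ are uniformly bounded in $\mathcal A$, by scaling. Hence $\|\psi_Th\|_{\mathcal A}\le C\|h\|_{\mathcal A}$ and

$$\|\psi_Th\|_{H^{2/5}}\le\|\psi_Th\|_{L^2}^{1/5}\|\psi_Th\|_{H^{1/2}}^{4/5}\le CT^{1/10}\|h\|_{\mathcal A}.$$

Given $U\in Z_T^s$, extend each $h_k$ almost optimally in $\mathcal A$ and multiply by $\psi_T$. We obtain a single extension satisfying

$$\|U\|_{X^{r,1/2}}\le C|U|_r,\qquad \|U\|_{X^{r,2/5}}\le CT^{1/10}|U|_r\qquad(r=0,s).\tag{9}$$

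*Step 2: the bound $\|u\|_{L^4(\mathbb R\times\mathbb T)}\le C\|u\|_{X_j^{0,2/5}}$.* By splitting $u$ in two, we may assume that its spatial frequencies have one sign. Then $u^2$ has no zero mode. Apply Plancherel and Cauchy–Schwarz to $\|u^2\|_{L^2}$, and use

$$\int\langle\sigma\rangle^{-4/5}\langle p-\sigma\rangle^{-4/5}d\sigma\le C\langle p\rangle^{-3/5}.$$

It remains to bound

$$\sum_{n\in\mathbb Z}\big\langle\tau-\phi_j(n)-\phi_j(k-n)\big\rangle^{-3/5}$$

uniformly in $\tau\in\mathbb R$ and $k\ne0$. The expression in brackets is a quadratic polynomial in $n$ with leading coefficient $-3\alpha_jk$. Its modulus is at least $3|\alpha_j|d^2$, where $d$ is the distance from $n$ to the set of real parts of its roots. The sum is therefore at most $C\sum_n\langle n\rangle^{-6/5}<\infty$.

*Step 3: the bilinear estimate.* We claim that

$$\|\partial_x(uv)\|_{\mathcal N_l^0}\le C\Big(\|u\|_{X_i^{0,1/2}}\|v\|_{X_j^{0,2/5}}+\|u\|_{X_i^{0,2/5}}\|v\|_{X_j^{0,1/2}}\Big)\tag{10}$$

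if $i=j=l$, and for all $i,j,l\in\{1,2\}$ if $\alpha<0$. Under (H), this covers every term of $N$.

Let $k_1,k_2,k_3$ be nonzero integers with sum zero, and let $k_*=\max|k_n|$. Put

$$\Omega=\phi_i(k_1)+\phi_j(k_2)+\phi_l(k_3).$$

If $i=j=l$, then $|\Omega|=3|\alpha_jk_1k_2k_3|\ge ck_*^2$. Otherwise, after a permutation, $i\ne j=l$ and

$$\Omega=k_1\big(\alpha_ik_1^2-\alpha_j(k_2^2-k_2k_3+k_3^2)+\mu_j-\mu_i\big).$$

Since $\alpha_i\alpha_j<0$, this gives $|\Omega|\ge ck_*^2-|\mu-\zeta|$. In both cases $\langle\Omega\rangle\ge ck_*^2$, after decreasing $c$.

To prove (10), we may assume that the space-time Fourier transforms $\tilde u,\tilde v$ are nonnegative. Consider input frequencies $(k_1,\tau_1)$, $(k_2,\tau_2)$ and their sum $(k,\tau)$. Only $k_1k_2k\ne0$ contributes. Set

$$\sigma_1=\tau_1-\phi_i(k_1),\qquad\sigma_2=\tau_2-\phi_j(k_2),\qquad\sigma=\tau-\phi_l(k).$$

Then $\sigma-\sigma_1-\sigma_2=\Omega$ with $k_3=-k$. So one of $\langle\sigma\rangle,\langle\sigma_1\rangle,\langle\sigma_2\rangle$ is at least $ck^2$.

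- Suppose $\langle\sigma\rangle\ge ck^2$. On this set $|k|\langle\sigma\rangle^{-1/2}$ is bounded, and $|k|\langle\sigma\rangle^{-1}$ is bounded in $L^2_\sigma$, uniformly in $k$. The contribution is at most $C\|uv\|_{L^2}\le C\|u\|_{L^4}\|v\|_{L^4}$.

- Suppose $\langle\sigma_1\rangle\ge ck^2$. Define $w$ by $\tilde w=\langle\sigma_1\rangle^{1/2}\tilde u$, so that $|k|\tilde u\le C\tilde w$. By (7) and the dual of Step 2, the contribution is at most $C\|wv\|_{L^{4/3}}\le C\|w\|_{L^2}\|v\|_{L^4}$.

- The case $\langle\sigma_2\rangle\ge ck^2$ is symmetric.

Step 2 now gives (10). Combining (8), (9) and (10) with $\langle k\rangle^s\le C_s(\langle k_1\rangle^s+\langle k_2\rangle^s)$ proves (6) with $J_*$ in place of $J_\epsilon$.

*Step 4: coupling and damping.* Let $E_\epsilon U=\eta\,\partial_x(v,u)+\epsilon G^2U$. If $\eta\ne0$, then $\alpha\ne1$, so

$$|k|^3\le C\langle\phi_1(k)-\phi_2(k)\rangle\le C\langle\tau-\phi_1(k)\rangle\langle\tau-\phi_2(k)\rangle.$$

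Since $\frac13<\frac25$ and $G$ is bounded on $H^s$, the map $E_\epsilon:X^{s,2/5}\to X^{s,-2/5}$ is bounded. By (8) and (9), $J_*E_\epsilon$ has norm at most $\frac12$ on $Z_T^s$ when $T$ is small. The function

$$U=(1+J_*E_\epsilon)^{-1}\big(S_*(\cdot)U_0+J_*F\big)$$

solves $U_t=A_\epsilon U+F$ with $U(0)=U_0$. Hence it equals $S_\epsilon(\cdot)U_0+J_\epsilon F$. All the estimates therefore pass to $S_\epsilon$ and $J_\epsilon$, with a factor $2$. ∎

We use the contraction principle in the following form.

**(FP)** If $B$ is a bilinear map of norm at most $\beta$ on a Banach space and $\|y\|\le1/(8\beta)$, then $U=y+B(U,U)$ has a unique solution in the ball of radius $1/(4\beta)$. This solution is a $2$-Lipschitz function of $y$. In particular, $\|U\|\le2\|y\|$.

**The closed loop.** A *solution* in Theorem 1(a) means a distributional solution such that, for each $t_0\ge0$, $U(t_0+\cdot)\in Z_T^0$ for some $T>0$. This class contains the solutions of [CG]. The equation reads

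$$U=S_1(\cdot)U_0+B_1(U,U).$$

Uniqueness follows by applying (6), with $s=0$, to the difference of two solutions on short intervals.

For existence, let $0\ne U_0\in\mathcal H^s$ with $\|U_0\|\le R$. Give $Z_T^s$ the norm

$$|U|_0+\theta|U|_s,\qquad\theta=\|U_0\|/\|U_0\|_s.$$

In this norm, $S_1(\cdot)U_0$ has size at most $C_s\|U_0\|$, and $B_1$ has norm at most $C_sT^{1/10}$, independently of $\theta$. By (FP), there is a solution on an interval whose length depends only on $s$ and $R$. It satisfies $|U|_0\le C_s\|U_0\|$ and $|U|_s\le C_s\|U_0\|_s$. By (6), on that interval,

$$\|U(t)\|_s\le L\|U_0\|_s,\qquad \|U(t)-S_1(t)U_0\|_s\le L\|U_0\|\,\|U_0\|_s,\tag{11}$$

with $L$ depending only on $s$.

For $s=3$, multiply (1) by $U$ and integrate. This gives the energy identity (5), because

$$\int U\cdot\partial_x\Phi(U)\,dx=-\int\partial_xP(U)\,dx=0.$$

For general data, approximate $U_0$ by its Fourier truncations. The corresponding solutions exist on a common interval and converge in $Z_T^0$ by (FP). So (5) holds for all data.

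In particular $\|U(t)\|\le\|U_0\|$, so the construction can be repeated with a fixed time step. The solution is therefore global. Moreover, **(11) holds on every interval $[0,T]$, with $L=L(s,R,T)$.** The first bound follows by iteration. The second follows from

$$U(t)-S_1(t)U_0=\sum_nS_1(t-t_{n+1})\big[U(t_{n+1})-S_1(t_{n+1}-t_n)U(t_n)\big],$$

where $(t_n)$ partitions $[0,t]$ into local existence intervals.

## 4. Stabilization: proof of Theorem 1(a)

Corollary 4 with $N=0$ and $R=1$ gives $\kappa>0$ such that $\|S_1(t)V\|\le2e^{-2\kappa t}\|V\|$. The group $S_1$ commutes with $A_1^n$. Since $\Lambda$ is invertible, the domain of $A_1^n$ is $\mathcal H^{3n}$, with equivalent graph norm. Linear interpolation then gives, as in [LRZ, Section 2],

$$\|S_1(t)V\|_s\le C_se^{-2\kappa t}\|V\|_s\qquad(s,t\ge0).$$

Fix $T>0$ with $C_se^{-2\kappa T}\le\frac12e^{-\kappa T}$. By the second bound in (11), with $R=1$, there is $\delta=\delta(s)>0$ such that

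$$\|U(t)\|\le\delta\quad\Longrightarrow\quad\|U(t+T)\|_s\le e^{-\kappa T}\|U(t)\|_s.$$

Let $\|U_0\|\le R$. By Corollary 4, $\|U(t)\|\le\delta$ for all $t\ge t_*$, where $t_*$ depends only on $s$ and $R$. The first bound in (11) covers $[0,t_*+T]$. Iterating the implication gives

$$\|U(t)\|_s\le C(s,R)\,e^{-\kappa t}\|U_0\|_s\qquad(t\ge0).$$

The least such constant $C(s,R)$ is nondecreasing in $R$. Hence $a_s(R)=\int_R^{R+1}C(s,r)\,dr$ is continuous, nondecreasing and at least $C(s,R)$. ∎

## 5. Controllability

### Proof of Theorem 1(c)

Define

$$\Gamma_T=\int_0^TS_0(-t)\,G^2S_0(t)\,dt,\qquad\text{so that}\qquad(\Gamma_TV,V)=\int_0^T\|GS_0(t)V\|^2dt.$$

We show that $\Gamma_T$ is invertible on $\mathcal H^s$.

First let $s=0$. Theorem 2 with $N=0$ and $F=0$ gives, by homogeneity,

$$T\|V\|^2\le C(\Gamma_TV,V)+C\|V\|_{-1}^2.$$

Thus $\Gamma_T$ is a compact perturbation of a coercive operator, and is Fredholm of index zero. Its kernel is

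$$\mathcal K_T=\{V:\ GS_0(t)V=0\text{ for }0\le t\le T\}.$$

These spaces are finite-dimensional and decrease with $T$. By the same inequality, they vanish for large $T$.

Given $T>0$, finite dimensionality gives $0<t_1<t_2\le T$ with $\mathcal K_{t_1}=\mathcal K_{t_2}$. For $0\le h\le t_2-t_1$ we then have $S_0(h)\mathcal K_{t_2}\subset\mathcal K_{t_1}=\mathcal K_{t_2}$. So $\mathcal K_{t_2}$ is invariant under $S_0(t)$ for all $t\ge0$. It therefore lies in every $\mathcal K_t$, and is zero. Hence $\mathcal K_T=0$ and $\Gamma_T$ is invertible on $\mathcal H^0$.

For $s>0$, let $\Theta_hV=V(\cdot+h)$. The operator $\Gamma^{(h)}=\Theta_h\Gamma_T\Theta_{-h}$ is $\Gamma_T$ with $g$ replaced by $g(\cdot+h)$. It is smooth in $h$ in the operator norm of $\mathcal H^0$, and so is its inverse. For $V\in\mathcal H^n$, differentiate

$$\Theta_h\Gamma_T^{-1}V=(\Gamma^{(h)})^{-1}\Theta_hV$$

$n$ times at $h=0$. This gives $\|\Gamma_T^{-1}V\|_n\le C_{n,T}\|V\|_n$. By interpolation, $\Gamma_T^{-1}$ is bounded on every $\mathcal H^s$ with $s\ge0$.

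Consequently $\mathcal CV=GS_0(\cdot)\Gamma_T^{-1}S_0(-T)V$ defines a bounded map $\mathcal H^s\to L^2(0,T;\mathcal H^s)$, and

$$(J_0G\,\mathcal CV)(T)=V.\tag{12}$$

The control $f=\mathcal C(U_1-S_0(T)U_0)$ proves (c). ∎

### Proof of Theorem 1(b)

Take $T=T_s$ from Proposition 5, and define

$$\Pi V=V-J_0G\,\mathcal C\big(V(T)\big).$$

The operator $\Pi$ is bounded on $Z_T^s$, and $(\Pi V)(T)=0$ by (12). By (6) and (FP), the equation

$$U=\Pi\big(S_0(\cdot)U_0+B_0(U,U)\big)$$

has a solution in $Z_T^s$ whenever $\|U_0\|_s$ is small enough. This solution satisfies $U(0)=U_0$ and $U(T)=0$. It solves (1) with $F=Gf$, where

$$f=-\mathcal C\big(S_0(T)U_0+B_0(U,U)(T)\big)\in L^2(0,T;\mathcal H^s).$$

So every state in a small ball of $\mathcal H^s$ can be steered to zero.

By (a), the control $f=-GU$ brings every state with $\|U_0\|_s\le R$ into that ball at a common time depending only on $s$ and $R$. Hence all these states can be steered to zero in a common time.

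Finally, apply this conclusion with $g(-x)$ in place of $g$, to the initial state $U_1(-x)$. We obtain a solution $U$ and a control $f$ on an interval $[0,T']$, with $T'$ depending only on $s$ and $R$. Then $U(T'-t,-x)$ solves the original system with the control $-f(T'-t,-x)$, and goes from $0$ to $U_1$. Concatenating the two trajectories proves (b). ∎
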